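\documentclass[leqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title[Separable Lagrangian translating solitons]{A short proof of the classification of separable Lagrangian translating solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Castro and Lerma classified the Lagrangian translating solitons in $\C^2$ whose complex coordinate in the direction of translation separates in some isothermal parameters. We deduce their theorem from the equality of the mixed partial derivatives of the other complex coordinate. The two generating curves are read off from the first derivatives of the immersion, and no differential equation for their curvatures is needed. We also prove directly the uniqueness of their Hamiltonian stationary example, and show that the two grim-reaper factors in the classification must be allowed to have different widths.
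\end{abstract}

\maketitle

\section{Introduction}

A surface in $\R^4$ moves under the mean curvature flow by translation with velocity $\ee$ when its mean curvature vector is the normal part of $\ee$. Such surfaces, the \emph{translating solitons}, serve as models for Type II singularities. The flow preserves the class of Lagrangian surfaces of $\C^2$, so the Lagrangian solitons are of particular interest. Neves and Tian \cite{NT} proved rigidity theorems for them, and Joyce, Lee and Tsui \cite{JLT} constructed nonplanar examples whose Lagrangian angle varies as little as one wishes.

Castro and Lerma \cite{CL1} placed the two-dimensional examples of \cite{JLT} in a larger family $\alpha\ast\omega$, generated by pairs of planar curves. Their main result \cite[Theorem 1]{CL1} says that this family, together with products of lines and grim-reaper curves, accounts locally for all \emph{separable} solitons. These are the solitons for which the Hermitian product of the position vector with $\ee$ is a function of $x$ plus a function of $y$, in some isothermal coordinate $x+iy$. The construction was studied further in \cite{CL2}, where the second coordinate is assumed from the outset to be a product of two curves, and it was adapted to higher dimensions by Su and Wood \cite{SuW}. Lee \cite{Le} recovered its simplest nontrivial example from a Weierstrass type representation. We know of no proof of the classification other than the original one.

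That proof treats the real and imaginary parts of the separated coordinate individually. It obtains nonlinear second order equations for the curvatures of two curves, and identifies their solutions by means of two lemmas. It then distinguishes four cases according to the vanishing of the curvatures, each with two subcases, and reconstructs the second coordinate from the moduli and arguments of its derivatives.

Our proof begins with the second coordinate. Its derivatives are determined algebraically by those of the first and by the Lagrangian angle, because the differential of a conformal Lagrangian immersion is a multiple of a unitary matrix. Equating its mixed derivatives produces one complex constant $c$. If $c=0$ the surface is a product of curves, and if $c\neq0$ it is $\alpha\ast\omega$. The curvature equations disappear, and the zeros of the curvatures need no attention.

The ingredients are known. The unitary matrix is the starting point of the representation formulas of H\'elein and Romon \cite{HR} and Aiyama \cite{Ai}. The splitting of the Lagrangian angle is used in \cite{CL1}, and the tangent frame that we arrive at is the one computed there for the examples. Our contribution is the direct passage from separability to that frame.

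Section 2 contains three elementary lemmas, and Section 3 recalls the surfaces $\alpha\ast\omega$. In Section 4 we prove the classification (Theorem \ref{main}), quoting only the classical formula $H=J\nabla\beta$. Two complements follow, neither of which is used in that proof. Corollary \ref{hsl} is the classification of Hamiltonian stationary solitons \cite[Corollary 3]{CL1}. Proposition \ref{widths} concerns the product of two grim-reaper curves. The formulas displayed for this case in \cite{CL1} have factors of equal width, and we show that the theorem would be false with that restriction. All references to \cite{CL1} are to its arXiv version.

\section{Preliminaries}

\subsection{Conformal Lagrangian immersions}

We write $(z,w)=z_1\bar w_1+z_2\bar w_2$ for the Hermitian product of $\C^2$, $\langle\, ,\rangle$ for its real part, and $J$ for multiplication by $i$. An immersion $\phi=(f,\psi):M\to\C^2$ of a surface is \emph{Lagrangian} if $J$ maps each tangent plane onto the normal plane. A positively oriented orthonormal tangent basis is then a unitary basis of $\C^2$, and its complex determinant $e^{i\beta}$ defines the \emph{Lagrangian angle} $\beta$. Reversing the local orientation adds $\pi$ to $\beta$. The mean curvature vector $H$, the trace of the second fundamental form $\sigma$, satisfies (see \cite{HL,ScW})
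\begin{equation}\label{H}
H=\Delta\phi=J\nabla\beta .
\end{equation}
The immersion is \emph{Hamiltonian stationary} if $\Delta\beta=0$.

\begin{lemma}\label{unitary}
In an isothermal coordinate $x+iy$, a Lagrangian immersion $\phi=(f,\psi)$ satisfies
\begin{equation}\label{psi}
\psi_x=-e^{i\beta}\,\overline{f_y},\qquad \psi_y=e^{i\beta}\,\overline{f_x}.
\end{equation}
\end{lemma}

\begin{proof}
Let $r=|\phi_x|=|\phi_y|$. The matrix with columns $\phi_x/r$ and $\phi_y/r$ is unitary with determinant $e^{i\beta}$. So its adjugate is $e^{i\beta}$ times its conjugate transpose:
\[
\begin{pmatrix}\psi_y&-f_y\\ -\psi_x&f_x\end{pmatrix}
=e^{i\beta}\begin{pmatrix}\overline{f_x}&\overline{\psi_x}\\ \overline{f_y}&\overline{\psi_y}\end{pmatrix}.\qedhere
\]
\end{proof}

\subsection{Translating solitons}

\begin{definition}
An immersion $\phi:M\to\C^2$ is a translating soliton with translating vector $\ee\in\C^2\setminus\{0\}$ if $H=\ee^\perp$.
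\end{definition}

A dilation followed by a unitary transformation brings $\ee$ to $(1,0)$. The function $(\phi,\ee)$ then becomes the first coordinate $f$. The following form of the soliton equation is well known \cite{CL1,JLT,NT}.

\begin{lemma}\label{angle}
A Lagrangian immersion $\phi=(f,\psi)$ is a translating soliton with translating vector $\ee=(1,0)$ if and only if $d\beta=-\im df$.
\end{lemma}

\begin{proof}
Every normal vector is $J\,d\phi(v)$ for some tangent vector $v$. We have $\langle H,J\,d\phi(v)\rangle=d\beta(v)$ by (\ref{H}), and $\langle\ee,J\,d\phi(v)\rangle=-\im df(v)$.
\end{proof}

\subsection{Products of curves}

For $a>0$, the \emph{grim-reaper curve} of width $\pi/a$ is the unit speed curve
\begin{equation}\label{grim}
\gamma_a(s)=\frac1a\Bigl(\log\cosh as+2i\arctan\tanh\frac{as}{2}\Bigr).
\end{equation}
Its tangent is $\gamma_a'=\tanh as+i\sech as$, and its curvature is $-a\sech as=-\im(a\gamma_a')$. Thus it translates with velocity $a$. It follows that the products
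\begin{equation}\label{products}
(\gamma_a(x),y)\qquad\text{and}\qquad \Gamma_{a,b}(x,y)=(\gamma_a(x),\gamma_b(y))
\end{equation}
are Lagrangian translating solitons, with translating vectors $(a,0)$ and $(a,b)$ respectively.

\begin{lemma}\label{curve}
Suppose that the tangent $e^{i\theta}$ of a unit speed planar curve satisfies $\theta'=-\im(ke^{i\theta})$ for a constant $k\in\C$. Then, up to a rotation and a translation, the curve is part of a line or of a grim-reaper curve.
\end{lemma}

\begin{proof}
If $\theta$ is constant the curve is straight. Otherwise $k\ne0$, and after a rotation the equation reads $\theta'=-a\sin\theta$ with $a=|k|$. Modulo $2\pi$ and a shift of $s$, its nonconstant solutions are $\theta=\pm2\arctan e^{-as}$. For these, $e^{i\theta}=\tanh as\pm i\sech as$ is the derivative of $\gamma_a(\pm s)$.
\end{proof}

\section{The examples of Castro and Lerma}

Fix $\varphi\in[0,\pi)$. Let $\alpha(t)$ and $\omega(s)$ be unit speed curves in $\C$ whose curvatures satisfy
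\begin{equation}\label{kappa}
\kappa_\alpha=\im(e^{i\varphi}\alpha'\bar\alpha),\qquad
\kappa_\omega=-\im(e^{i\varphi}\omega'\bar\omega).
\end{equation}
Equivalently, their curvature vectors are $-\cos\varphi\,\alpha^\perp+\sin\varphi\,(J\alpha)^\perp$ and $\cos\varphi\,\omega^\perp-\sin\varphi\,(J\omega)^\perp$. Define, up to a translation,
\begin{equation}\label{star}
(\alpha\ast\omega)(t,s)=\Bigl(e^{i\varphi}\Bigl(\int\omega'\bar\omega\,ds-\int\alpha'\bar\alpha\,dt\Bigr),\ \alpha(t)\,\omega(s)\Bigr).
\end{equation}
In other words, $\Phi=\alpha\ast\omega$ is the map with derivatives
\begin{equation}\label{frame}
\Phi_t=\alpha'\,(-e^{i\varphi}\bar\alpha,\ \omega),\qquad
\Phi_s=\omega'\,(e^{i\varphi}\bar\omega,\ \alpha).
\end{equation}

The proof of Theorem \ref{main} uses only this definition. For completeness we check that these maps are solitons and that they agree with the closed expressions in \cite[Proposition 2]{CL1}.

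\begin{proposition}[Castro and Lerma]\label{examples}
Wherever $E=|\alpha|^2+|\omega|^2$ is positive, $\alpha\ast\omega$ is a Lagrangian translating soliton with translating vector $(1,0)$ and metric $E\,(dt^2+ds^2)$. With $\Theta=\arg\alpha'+\arg\omega'$, its first coordinate is, up to a constant,
\[
f=\begin{cases}
\dfrac{|\omega|^2-|\alpha|^2}{2\cos\varphi}+(\tan\varphi-i)\,\Theta, & \varphi\neq\pi/2,\\[3mm]
\displaystyle\int\langle\alpha',J\alpha\rangle\,dt-\int\langle\omega',J\omega\rangle\,ds-i\,\Theta, & \varphi=\pi/2 .
\end{cases}
\]
\end{proposition}

\begin{proof}
The vectors (\ref{frame}) have Hermitian product $0$, squared length $E$ and determinant $-Ee^{i(\varphi+\Theta)}$. Hence the map is conformal and Lagrangian, and $d\beta=d\Theta=\kappa_\alpha\,dt+\kappa_\omega\,ds$. By (\ref{kappa}) this equals $-\im df$, so Lemma \ref{angle} applies. Up to constants, $\im f=-\Theta$ and $\re(e^{-i\varphi}f)=(|\omega|^2-|\alpha|^2)/2$, which gives the formula for $\varphi\neq\pi/2$. For $\varphi=\pi/2$, take the real part of $f$ in (\ref{star}) and use $\im(u\bar v)=\langle u,Jv\rangle$.
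\end{proof}

\section{Classification of the separable solitons}

\begin{theorem}[Castro and Lerma]\label{main}
Let $\phi:M\to\C^2$ be a Lagrangian translating soliton with translating vector $\ee$, and let $z=x+iy$ be a local isothermal coordinate in which $(\phi,\ee)_{xy}=0$. Near each point of the domain of $z$, and up to a dilation, $\phi$ is congruent to one of the following:
\begin{itemize}
\item[(i)] the product of a grim-reaper curve and a line;
\item[(ii)] a product $\Gamma_{a,b}$ of two grim-reaper curves;
\item[(iii)] a surface $\alpha\ast\omega$, for some $\varphi\in[0,\pi)$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $\ee=(1,0)$, write $\phi=(f,\psi)$, and work on a coordinate rectangle. By hypothesis $f_x$ depends only on $x$ and $f_y$ only on $y$. So Lemma \ref{angle} lets us write
\begin{equation}\label{split}
\beta=\xi(x)+\theta(y)+\pi,\qquad \xi'=-\im f_x,\qquad \theta'=-\im f_y .
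\end{equation}
Put $A(x)=-e^{i\xi}\,\overline{f_x}$ and $B(y)=e^{i\theta}\,\overline{f_y}$. By Lemma \ref{unitary},
\begin{equation}\label{AB}
\phi_x=e^{i\xi}\,(-\bar A,\ B),\qquad \phi_y=e^{i\theta}\,(\bar B,\ A).
\end{equation}
The identity $\psi_{xy}=\psi_{yx}$ now says that $e^{-i\theta}B'=e^{-i\xi}A'$. One side depends only on $y$ and the other only on $x$. Hence there is a constant $c\in\C$ with
\begin{equation}\label{key}
A'=\bar c\,e^{i\xi},\qquad B'=\bar c\,e^{i\theta}.
\end{equation}

\smallskip
\textbf{Case $c\neq0$.} By the definitions of $A$ and $B$,
\[
c=f_{yy}-i\beta_yf_y=-(f_{xx}-i\beta_xf_x).
\]
Thus replacing $z$ by $\rho z$, with $\rho>0$, divides $c$ by $\rho^2$, and replacing $z$ by $iz$ changes its sign. Both changes preserve the hypothesis, so we may assume that $c=e^{i\varphi}$ with $\varphi\in[0,\pi)$. Set
\[
\alpha=cA,\qquad \omega=cB .
\]
By (\ref{key}) these are unit speed curves, with $\alpha'=e^{i\xi}$ and $\omega'=e^{i\theta}$. Equations (\ref{AB}) become
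\[
\phi_x=\alpha'\,(-c\,\bar\alpha,\ \bar c\,\omega),\qquad
\phi_y=\omega'\,(c\,\bar\omega,\ \bar c\,\alpha).
\]
Since $\kappa_\alpha=\xi'$ and $\kappa_\omega=\theta'$, the last two equations in (\ref{split}) are exactly (\ref{kappa}). Comparison with (\ref{frame}) shows that the congruent immersion $(f,c\psi)$ is a translate of $\alpha\ast\omega$. This is (iii).

\smallskip
\textbf{Case $c=0$.} Now $A$ and $B$ are constants, not both zero, and after rescaling $z$ we have $|A|^2+|B|^2=1$. The vectors $(-\bar A,B)$ and $(\bar B,A)$ then form a fixed unitary basis of $\C^2$. By (\ref{AB}), in this basis $\phi$ is the product of two curves with unit tangents $e^{i\xi}$ and $e^{i\theta}$. By (\ref{split}),
\[
\xi'=-\im(-\bar A\,e^{i\xi}),\qquad \theta'=-\im(\bar B\,e^{i\theta}),
\]
so each curve is a line or a grim-reaper curve by Lemma \ref{curve}. We obtain (i), (ii) or a Lagrangian plane. The plane belongs to (iii), since $\varphi=0$, $\alpha=t$ and $\omega=s$ give $\alpha\ast\omega=\bigl((s^2-t^2)/2,\,ts\bigr)$, which locally parametrizes $\R^2\subset\C^2$ away from the origin.
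\end{proof}

The curves $\alpha=e^{ix}$ and $\omega=y$, with $\varphi=0$, give the embedding
\begin{equation}\label{M}
(x,y)\in\R^2\longmapsto\Bigl(\frac{y^2}{2}-ix,\ ye^{ix}\Bigr).
\end{equation}
It is Hamiltonian stationary, because it is conformal and $d\beta=dx$. Its image is the surface
\[
\mathcal M=\bigl\{(z_1,z_2)\in\C^2:\ \im(z_2e^{i\im z_1})=0,\ \ |z_2|^2=2\re z_1\bigr\}
\]
of \cite[Corollary 2]{CL1}. Castro and Lerma deduce its uniqueness from Theorem \ref{main}. It is quicker to apply the identity $\psi_{xy}=\psi_{yx}$ once more.

\begin{corollary}[Castro and Lerma]\label{hsl}
Let $M$ be connected, and let $\phi:M\to\C^2$ be a Hamiltonian stationary Lagrangian translating soliton that is not totally geodesic. After a dilation and a congruence, $\phi(M)$ is an open subset of $\mathcal M$.
\end{corollary}

\begin{proof}
Take $\ee=(1,0)$. By Lemma \ref{angle}, $\im f$ is harmonic. Suppose it is constant. Then $\beta$ is locally constant and $H=\ee^\perp=0$, so $\re f$ is harmonic with unit gradient. In an isothermal coordinate with $x=\re f$, Lemma \ref{unitary} shows that $\phi_x$ and $\phi_y$ are constant. So $\phi$ is totally geodesic, which was excluded.

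Hence $\im f$ has isolated critical points, and their complement $M'$ is connected and dense. Near a point of $M'$ choose an isothermal coordinate with $x=\beta$. Then $\im f_x=-1$ and $\im f_y=0$. By (\ref{psi}), the conjugate of $\psi_{xy}=\psi_{yx}$ is
\[
f_{xx}+f_{yy}=if_x .
\]
The left side is real, so $f_x=-i$, and then $f_{xy}=0$ and $f_{yy}=1$. After a shift of $y$ we have $f_y=y$, and (\ref{psi}) gives $d\psi=d(iye^{ix})$. Thus $(f,-i\psi)$ is a translate of (\ref{M}).

So each point of $M'$ has a neighbourhood that is mapped onto an open subset of a congruent copy of $\mathcal M$. Two copies sharing an open subset coincide, since each is both a real analytic image of $\R^2$ and a common zero set of real analytic functions. One copy therefore contains $\phi(M')$ and, being closed, it contains $\phi(M)$. The image is open in it because $\phi$ is an immersion.
\end{proof}

Every $\Gamma_{a,b}$ satisfies the hypothesis of Theorem \ref{main}. We finish by showing that (ii) cannot be restricted to $a=b$.

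\begin{proposition}\label{widths}
If $a\neq b$, no open piece of $\Gamma_{a,b}$ is congruent, up to a dilation, to a piece of $\Gamma_{1,1}$ or of a surface of type {\rm(i)} or {\rm(iii)}.
\end{proposition}

\begin{proof}
On $\Gamma_{a,b}$ we have $\sigma(\partial_x,\partial_y)=0$, while $\sigma(\partial_x,\partial_x)$ and $\sigma(\partial_y,\partial_y)$ are linearly independent. This excludes planes and type (i). It also shows that the coordinate directions are the only orthogonal pair on which $\sigma$ vanishes, so a similarity between two such products preserves the coordinate curves. The curvature of $\gamma_a$ satisfies $\kappa^2+(\kappa'/\kappa)^2=a^2$. Hence the ratio $a:b$ is preserved up to order, which excludes $\Gamma_{1,1}$.

Since $\Gamma_{a,b}$ is flat, it remains to show that a surface $\alpha\ast\omega$ with a flat open piece lies in a plane. Equations (\ref{kappa}) are analytic differential equations for the position and the tangent angle of each curve. As $|\alpha'|=1$ and $|\kappa_\alpha|\le|\alpha|$, the curve $\alpha$ extends analytically to $\R$, and so does $\omega$. Thus $E=|\alpha(t)|^2+|\omega(s)|^2$ is a real analytic function of $\zeta=t+is\in\C$, and $E=O(|\zeta|^2)$ at infinity.

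By analyticity the flatness equation $E(E_{tt}+E_{ss})=E_t^2+E_s^2$ holds on all of $\C$, so $\log E$ is harmonic where $E>0$. At a zero $\zeta_0=t_0+is_0$ we have $E/|\zeta-\zeta_0|^2\to1$, because the curves have unit speed. The logarithm of this quotient therefore extends harmonically across $\zeta_0$. It follows that near every point $E=|h|^2$, with $h$ holomorphic and unique up to a unimodular constant. Since $\C$ is simply connected, $h$ can be taken entire. By Liouville's theorem it has degree at most one.

If $h$ is constant, then $\alpha$ and $\omega$ are circles centred at the origin. For these, (\ref{kappa}) gives $|\alpha|^2\cos\varphi=1$ and $|\omega|^2\cos\varphi=-1$, which is impossible. So $h$ has a zero $\zeta_0$ and $E=|\zeta-\zeta_0|^2$. Then $|\alpha(t)|=|t-t_0|$ and $|\omega(s)|=|s-s_0|$. Chord length equals arc length, so both curves are lines through the origin, and (\ref{star}) lies in a plane.
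\end{proof}

\end{document}
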